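# Loss and Recovery of Information in Scattering from Extremal Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract**

Repeated scattering from an extremal black hole is studied in the low-energy description of Giddings and Strominger, where each collision induces a unitary transition among degenerate groundstates. They found that finite superselection sectors preserve quantum coherence, and left open when it is lost. Necessary and sufficient conditions are derived here for arbitrary degeneracy and couplings. The largest entropy an apparatus can acquire is computed exactly. So is the best fidelity with which an infalling state can be retrieved. That fidelity is not fixed by the superselection sectors. It is fixed by "one-way whiskers", observables which scattering can decrease but never increase. A maximally mixed hole of finite entropy $S_{BH}$ returns a state after $O(S_{BH})$ further collisions, whether or not it scrambles. If its couplings are unknown, $O(e^{2S_{BH}})$ collisions suffice and exponentially many can be necessary.

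## 1. Introduction

Suppose that a long-wavelength quantum is dropped into an extremal black hole. The hole is excited, radiates, and settles into one of its groundstates. If there are many groundstates, part of the incident quantum state may stay behind. Can an experimenter who goes on scattering from the hole get it back?

Giddings and Strominger [1] argued that for magnetically charged dilatonic holes this process is governed by the two-dimensional theory of [2], living on the long throat and joined to the exterior at its mouth (see also [3]). Assuming that theory to be unitary, they reduced the problem to a coupling between exterior fields and operators on the groundstates. The irreducible representations of these operators, of dimensions $d_r$, are superselection sectors, and their labels are conserved "quantum whiskers". For finite $d_r$ the entropy of the apparatus stays bounded, so coherence is effectively preserved. What suffices for its loss was left open. The same picture of operators acting on degenerate groundstates has since been developed for supersymmetric holes [4].

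Later results on retrieval concern finite systems and restricted dynamics. Page [5] and Hayden and Preskill [6] assumed random states or rapid scrambling. Integrable and free-fermion models have also been treated [7], as has decoding with oracle access to a Haar random unitary [8]. A finite system can be emptied through a probe if the probe drives it to a unique pure state [9]. For unknown interactions there are probabilistic resetting protocols, which can be made nearly certain for a qubit [10]. A recent scheme first fits a Hamiltonian of known form and then runs a heralded decoder, whose fidelity depends on scrambling [11].

In this paper we answer the question of [1] with no assumption on the degeneracy or the couplings. There are three results.

Firstly, the largest entropy of the apparatus is given by (3.1). By the entropy criterion of [1], an infinite sector is sufficient as well as necessary for incoherence.

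Secondly, unbounded entropy need not mean that anything has been lost. Our main result, (4.2), is an exact formula for the best fidelity of retrieval over all experiments. It shows that *information is irretrievable exactly when this is certified by an observable which no collision can increase.* Two holes with the same sectors can behave oppositely in this respect.

Thirdly, for a maximally mixed hole with $d=e^{S_{BH}}$ groundstates, the error after $n$ further collisions is at most $2S_{BH}/(n+1)$ for every $S$-matrix. This is optimal up to a factor of about two. A single decoder works for all $S$-matrices after $O(d^2)$ collisions.

Two borrowed ideas are central. The experiment of §4.2 adapts the algorithm of Belovs and Yolcu [12] for finite-dimensional query and control problems. The identity of §5.1 is a quantum version of an argument of Kaimanovich and Vershik [13] for random walks, and the entropy appearing in it has been studied in [14]. To our knowledge (3.1), (4.2) and the retrieval bounds of Section 5 are new.

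Section 2 sets up the model. Sections 3, 4 and 5 derive the three results in turn, and Section 6 comments on their scope.

## 2. Scattering from the Groundstates

### 2.1. The model

Let $\mathcal H$ be the separable Hilbert space of groundstates. Let $\mathcal K$ be a space of exterior states, of finite dimension $k\ge2$, which scattering maps into itself. As in [1], we assume that the full evolution is unitary and that the hole returns to $\mathcal H$ after each collision. A collision is then a unitary operator

$$S=\sum_{i,j=1}^k|i\rangle\langle j|\otimes S_{ij}\tag{2.1}$$

on $\mathcal K\otimes\mathcal H$. All the dynamics of the throat, including backreaction, is contained in $S$, which we leave arbitrary. The von Neumann algebra $\mathcal M$ generated by the $S_{ij}$ is the algebra of observables of [1].

The experimenter may also send nothing, a state we call $|0\rangle$. Since the groundstates are stable and degenerate, the hole is then unchanged. The apparatus therefore has a port $\mathbb C|0\rangle\oplus\mathcal K$, and a collision acts on port and hole as $1\oplus S$.

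An *experiment* is a finite sequence of collisions, separated by arbitrary isometries of the apparatus. The apparatus starts in a pure state and is as large as needed. This includes measurement and feedback, since outcomes can be stored coherently. The initial state of the hole is purified by a vector $\psi\in\mathcal H\otimes E$, where $E$ is inaccessible.

We suppress tensor products with identity operators. We write $s(\cdot)$ for von Neumann entropy, $D(\cdot\|\cdot)$ for relative entropy, and $\pi=1/k$ for the maximally mixed state in $k$ dimensions.

### 2.2. Two measures of incoherence

The measure used in [1] is the entropy of the apparatus. Let $\Sigma$ be its supremum over all experiments.

A more direct measure is obtained by throwing in a message. Let the first quantum be in a maximally entangled state $\Phi$ with an inaccessible $k$-dimensional reference $R$. After this collision the inaccessible system

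$$Y=R\otimes\mathcal H\otimes E$$

has a density matrix which we call $\rho$. The experimenter makes $n$ more collisions and then outputs a $k$-dimensional system. Let $F_n$ be the supremum of the probability that $R$ and the output are found in the state $\Phi$, and let $F_\infty=\sup_nF_n$. Guessing gives $1/k^2$, and perfect retrieval gives $1$.

We need some standard facts about the last step [15]. For positive trace-class operators put

$$B(\sigma,\nu)=\|\sqrt\sigma\sqrt\nu\|_1={\rm tr}\,(\sqrt\nu\,\sigma\sqrt\nu)^{1/2}.$$

Let $\Psi$ be a vector of $Y$ and the apparatus, not necessarily normalized, with marginal $\sigma$ on $Y$. The best amplitude achievable by a decoding isometry $V$ is

$$f(\sigma)\equiv\sup_V\big\|\langle\Phi|V\Psi\rangle\big\|=\sup_\xi B(\sigma,\pi\otimes\xi),\tag{2.2}$$

where $\xi$ runs over states of $\mathcal H\otimes E$. This follows from Uhlmann's theorem, because the vectors $\Phi\otimes\chi$ purify the states $\pi\otimes\xi$.

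The first expression shows that $f$ changes by at most $\|\Psi-\Psi'\|$ when $\Psi$ is replaced by $\Psi'$. The second shows that $f$ increases with $\sigma$. It also shows that $f$ is concave, since $B$ is jointly concave.

## 3. When Is the Entropy Bounded?

Decompose the groundstates under $\mathcal M$ as

$$\mathcal H=\mathcal H_\infty\oplus\bigoplus_rV_r\otimes N_r .$$

The $V_r$ are inequivalent irreducible representations of finite dimension $d_r$, and the $N_r$ are multiplicity spaces. The remainder $\mathcal H_\infty$ has no nonzero finite-dimensional invariant subspace. It contains the infinite sectors and any continuous families of sectors.

Let $p_r$ be the initial probability of sector $r$, and let $\rho_r$ be the normalized initial state of $V_r$. We shall show that *$\Sigma$ is infinite if the initial state has any weight on $\mathcal H_\infty$, and that otherwise*

$$\Sigma=\sum_rp_r\big[\ln d_r+s(\rho_r)-\ln p_r\big].\tag{3.1}$$

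For a single sector in a pure state this is the value $\ln d_r$ given in [1]. For a maximally mixed state the correct value is $2\ln d_r$.

The entropy of the apparatus equals $s(\sigma)$, where $\sigma$ is the final state of $\mathcal H\otimes E$. Call such states reachable. They have finite rank. They form a convex set, because two experiments can be run conditionally on a qubit which is kept, the shorter being padded with $|0\rangle$. They all agree with $\psi$ on the commutant of $\mathcal M$ in $\mathcal H\otimes E$, because that commutant commutes with every experiment.

Suppose first that there is no weight on $\mathcal H_\infty$. Define

$$\sigma_*=\bigoplus_rp_r\,\frac1{d_r}\otimes\omega_r,$$

where $\omega_r$ is the normalized initial state of $N_r\otimes E$. Since $s(\omega_r)=s(\rho_r)$, the right side of (3.1) is $s(\sigma_*)$. The state $\sigma_*$ is the unique density matrix which lies in the commutant and agrees with $\psi$ on it. Its spectral projections therefore have the same probabilities in every reachable $\sigma$ as in $\sigma_*$. Positivity of relative entropy gives

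$$s(\sigma)\le-{\rm tr}\,\sigma\ln\sigma_*=s(\sigma_*).\tag{3.2}$$

For the converse, take any initial state with $\Sigma<\infty$. We construct the state of maximal entropy, as in [16]. Convexity and Pinsker's inequality give, for reachable $\sigma$ and $\sigma'$,

$$\Sigma\ge s\Big(\frac{\sigma+\sigma'}2\Big)\ge\frac{s(\sigma)+s(\sigma')}2+\frac18\|\sigma-\sigma'\|_1^2 .$$

Hence all reachable sequences with $s(\sigma_n)\to\Sigma$ converge in trace norm to one limit $\sigma_\infty$.

One more collision, with half of a maximally entangled pair, turns $\sigma_n$ into $\sigma_n'={\rm tr}_{\mathcal K}\,S(\pi\otimes\sigma_n)S^\dagger$. Direct evaluation gives

$$s(\sigma_n')-s(\sigma_n)=D\big(S(\pi\otimes\sigma_n)S^\dagger\,\big\|\,\pi\otimes\sigma_n'\big)\ge0 .$$

Since $s(\sigma'_n)\le\Sigma$, this difference tends to zero and $\sigma_n'\to\sigma_\infty$. Pinsker's inequality now shows that $S$ commutes with $\pi\otimes\sigma_\infty$. So $\sigma_\infty$ lies in the commutant of $\mathcal M$.

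The eigenspaces of $\sigma_\infty$ with nonzero eigenvalue are therefore finite-dimensional invariant subspaces. Projecting one onto $\mathcal H_\infty\otimes E$ and contracting with any vector of $E$ gives a finite-dimensional invariant subspace of $\mathcal H_\infty$, which must vanish. Thus $\sigma_\infty$ has no weight on $\mathcal H_\infty$. That weight is conserved, so $\psi$ has none either.

It follows that $\sigma_\infty=\sigma_*$. Lower semicontinuity of entropy gives $s(\sigma_*)\le\Sigma$, which with (3.2) proves the claim.

## 4. When Is Information Lost?

### 4.1. One-way whiskers

Consider a bounded positive operator $W$ on $Y$, with bounded inverse, such that

$$S^\dagger WS\le W\tag{4.1}$$

on $\mathcal K\otimes Y$. We call such an operator *monotone*. If equality holds, $W$ is conserved, as are the sector labels of [1]. Otherwise we call it a *one-way whisker*.

Our main result is that *for every $S$ and every initial state of the hole,*

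$$F_\infty=\frac1k\,\inf_{W\ {\rm monotone}}\ {\rm tr}(\rho W)\,\big\|{\rm tr}_R\,W^{-1}\big\| .\tag{4.2}$$

In particular, information is lost if and only if ${\rm tr}(\rho W)\,\|{\rm tr}_RW^{-1}\|<k$ for some monotone $W$. The left side of (4.2) involves experiments of every length, while the right side involves only a single collision. The derivation uses only the finite dimension of the message, so the later probes may range over an infinite-dimensional space.

### 4.2. Derivation

For a positive trace-class operator $X$ on $\mathcal K\otimes Y$ define

$$\delta(X)={\rm tr}_{\mathcal K}\,(SXS^\dagger-X).$$

A collision changes the state of $Y$ by $\delta(X)$, where $X$ is the block of the state of the port and $Y$ in which something is sent. Condition (4.1) says exactly that ${\rm tr}\,W\delta(X)\le0$ for all such $X$.

If $W$ is monotone, every later state $\sigma$ of $Y$ thus obeys ${\rm tr}\,\sigma W\le{\rm tr}\,\rho W$. Hölder's inequality gives $B(\sigma,\nu)^2\le{\rm tr}(\sigma W)\,{\rm tr}(\nu W^{-1})$. Also

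$$\sup_\xi\,{\rm tr}\big[(\pi\otimes\xi)W^{-1}\big]=\frac1k\big\|{\rm tr}_RW^{-1}\big\|.\tag{4.3}$$

With (2.2), these show that $F_\infty$ is at most the right side of (4.2).

For the opposite inequality we must construct experiments. We first show that for any positive trace-class $\sigma$ and $X$,

$$f(\sigma)\le\sqrt{F_\infty}+\sqrt\eta,\qquad\eta=\|\sigma-\rho-\delta(X)\|_1 .\tag{4.4}$$

Here $X$ need have no relation to the actual state of the hole, and its trace may be very large. The construction follows [12], with a modification to absorb the error $\eta$.

Split $\sigma-\rho-\delta(X)=\Delta_+-\Delta_-$ into positive and negative parts. Set $\alpha=\rho+\Delta_+$ and $\beta=\sigma+\Delta_-$, so that $\beta-\alpha=\delta(X)$. For $t=0,\dots,n$ define

$$\gamma_t=\Big(1-\frac tn\Big)\alpha+\frac tn\,\beta,\qquad\sigma_t=\gamma_t+\frac1n{\rm tr}_{\mathcal K}X .$$

The positive operator $|0\rangle\langle0|\otimes\gamma_t+X/n$ on the port and $Y$ has marginal $\sigma_t$. Any given purification of $\sigma_t$ can therefore be turned into a purification of this operator by an isometry of the apparatus. A collision then changes the marginal to $\sigma_t+\delta(X)/n=\sigma_{t+1}$. In this way an experiment $\mathcal U$ with $n$ collisions takes a chosen purification of $\sigma_0$ to a purification of $\sigma_n$.

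Choose the purification $\Psi+\chi$. Here $\Psi$ is the actual state, which purifies $\rho$, and $\chi$ purifies $\Delta_++{\rm tr}_{\mathcal K}X/n$ using an orthogonal subspace of the apparatus. Run $\mathcal U$ on $\Psi$ alone. The result is within $\|\chi\|$ of a purification of $\sigma_n$, and $\sigma_n\ge\sigma$. Hence

$$f(\sigma)\le f(\sigma_n)\le\sqrt{F_n}+\|\chi\|,\qquad\|\chi\|^2\le\eta+\frac{{\rm tr}X}n .$$

Letting $n\to\infty$ gives (4.4).

Now fix any $a>F_\infty$ and consider two sets of self-adjoint trace-class operators,

$$\mathcal G=\{\sigma\ge0:\ f(\sigma)^2\ge a\},\qquad\mathcal C=\{\rho+\delta(X):\ X\ge0\}.$$

Both are convex and nonempty, since $\sigma$ is not required to be normalized. By (4.4) their distance is at least $(\sqrt a-\sqrt{F_\infty})^2>0$. The Hahn–Banach theorem gives a bounded self-adjoint $W_0$ and a number $c>0$ with

$${\rm tr}\,\sigma W_0\ge{\rm tr}\,\rho W_0+{\rm tr}\,W_0\delta(X)+c\tag{4.5}$$

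for all $\sigma\in\mathcal G$ and $X\ge0$.

Since $X$ can be scaled up freely, ${\rm tr}\,W_0\delta(X)\le0$, so $W_0$ obeys (4.1). Since any positive trace-class operator can be added to $\sigma$ without leaving $\mathcal G$, we have $W_0\ge0$. Thus $W=W_0+c$ is monotone. Setting $X=0$ in (4.5) gives

$${\rm tr}\,\sigma W\ge{\rm tr}\,\sigma W_0\ge{\rm tr}\,\rho W\qquad(\sigma\in\mathcal G).\tag{4.6}$$

Finally take any state $\nu=\pi\otimes\xi$, and put

$$w={\rm tr}\,\nu W^{-1},\qquad\sigma=\frac a{w^2}\,W^{-1}\nu W^{-1}.$$

Then $\sqrt\nu\,\sigma\sqrt\nu=(a/w^2)(\sqrt\nu\,W^{-1}\sqrt\nu)^2$. So $B(\sigma,\nu)=\sqrt a$ and $\sigma\in\mathcal G$. Also ${\rm tr}\,\sigma W=a/w$, and (4.6) becomes $w\,{\rm tr}\,\rho W\le a$.

Taking the supremum over $\xi$ and using (4.3), the right side of (4.2) is at most $a$. Since $a>F_\infty$ was arbitrary, (4.2) is proved.

### 4.3. Loss requires a continuum

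Conserved whiskers never obstruct retrieval. Before the message arrives, $Y$ is in the state $\nu_0=\pi\otimes|\psi\rangle\langle\psi|$. If $W$ is conserved, then ${\rm tr}\,\rho W={\rm tr}\,\nu_0W\ge1/{\rm tr}\,\nu_0W^{-1}$. By (4.3), such a $W$ contributes at least $1$ to the infimum in (4.2).

So if $F_\infty<1$ there is a monotone $W$ with $C=W-S^\dagger WS\ge0$ and $C\neq0$. We apply the positive commutator argument of Putnam and Kato [17]. The sum $\sum_{m=0}^nS^{\dagger m}CS^m$ telescopes and is at most $W$. For a nonzero vector $v=C\varphi$, the Schwarz inequality then gives

$$\sum_{m\ge0}|\langle v,S^mv\rangle|^2\le\langle\varphi,C\varphi\rangle\,\langle v,Wv\rangle<\infty .$$

The spectral measure of $v$ has square-summable Fourier coefficients, so it is absolutely continuous. Tensoring with $R\otimes E$ does not change the spectral type of $S$.

We conclude that *if $S$ has no absolutely continuous spectrum, then $F_\infty=1$ for every initial state.* A direct sum of finite sectors, the case treated in [1], has pure point spectrum. The present condition also allows infinite irreducible sectors and singular continuous spectrum.

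### 4.4. The sectors do not decide

A useful special case of (4.2) arises from a projector $P$ with $S^\dagger PS\ge P$ and ${\rm tr}\,\rho P=1$. Taking $W=1-(1-\epsilon)P$ and $\epsilon\to0$ gives

$$F_\infty\le\frac1k\|{\rm tr}_RP\| .\tag{4.7}$$

As an example let $\mathcal H=\ell^2(\mathbb Z)\otimes\mathbb C^k$ consist of a counter and a cell. A collision exchanges the probe with the cell if the counter reads zero, and in every case then advances the counter by one. If $u$ is the shift and $P_0$ projects onto counter value zero,

$$S_{ij}=\delta_{ij}\,u(1-P_0)+uP_0\otimes|j\rangle\langle i| .\tag{4.8}$$

For $i\ne j$ we have $S_{ij}^\dagger S_{ij}=P_0\otimes|i\rangle\langle i|$, so $P_0\in\mathcal M$. Then $\mathcal M$ contains $u=\sum_iS_{ii}P_0+S_{11}(1-P_0)$ and every $P_0\otimes|j\rangle\langle i|$. These act irreducibly, so the hole has a single infinite sector.

Start the counter at zero. Let $P$ project onto states in which the counter is positive and the cell is in the state $\Phi$ with $R$. Then $S^\dagger PS\ge P$, and (4.7) gives $F_\infty=1/k^2$. The message is entirely lost.

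Now double the number of particle species, and compare the $S$-matrices $S\oplus S$ and $S\oplus S^\dagger$. They have the same algebra $\mathcal M$, the same initial state, and $\Sigma=\infty$. For the first, the same projector gives $F_\infty\le1/k^2$. For the second, exchanging the two sets of species before and after a collision inverts the $S$-matrix, so $F_1=1$. *No condition on the sectors alone can be necessary and sufficient for loss of information.*

## 5. How Long Does Retrieval Take?

### 5.1. Loss equals entropy production

Consider the following *passive* experiment. Every probe is half of a fresh maximally entangled pair, and the apparatus stores everything until the final decoding. Let $s_n$ be the entropy of the apparatus after $n$ such collisions with no message, so that $s_0=0$. Let $\bar F_n\le F_n$ be the best fidelity when the message is followed by $n$ such probes.

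Assume that the initial state is tracial, meaning that $\langle xy\rangle=\langle yx\rangle$ for $x,y\in\mathcal M$. The maximally mixed state is an example. Then *the mutual information which the message leaves in the hole is*

$$\ell_n\equiv I(R:\mathcal HE)=s_{n+1}-s_n .\tag{5.1}$$

To see this, note that $R$ has entropy $\ln k$. The system $\mathcal HE$ has entropy $s_{n+1}$, since the message is itself half of a maximally entangled pair. The entropy of $R\mathcal HE$ is that of the apparatus, which we compute with $R$ and $E$ traced out.

The message and the hole then start in a tracial state on $M_k(\mathbb C)\otimes\mathcal M$. Since $S$ is a unitary in this algebra, the first collision leaves that state unchanged. Later collisions involve the hole only through $\mathcal M$. The apparatus therefore ends in the product of $\pi$ and the state it would have reached with no message. Its entropy is $\ln k+s_n$, which gives (5.1).

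Each further probe acts as a channel on $\mathcal HE$, so $\ell_n$ cannot increase with $n$. Hence

$$\ell_n\le\frac{s_{n+1}}{n+1},\qquad\lim_n\ell_n=\lim_n\frac{s_n}n .\tag{5.2}$$

The quantity $\ell_n$ controls the fidelity in both directions:

$$1-\bar F_n\le\ell_n\le2\big[h_2(\bar F_n)+(1-\bar F_n)\ln(k^2-1)\big],\tag{5.3}$$

where $h_2$ is the binary entropy. For the first inequality, apply $D(\sigma\|\nu)\ge-\ln B(\sigma,\nu)^2$ with $\nu$ the product of the marginals. By (2.2), $\bar F_n\ge e^{-\ell_n}$.

For the second, let $\omega$ be the state of $R$ and the optimally decoded output. The quantum Fano inequality [18] bounds $s(\omega)$ by the bracket. By the Araki–Lieb inequality, the mutual information in $\omega$ is at least $2\ln k-2s(\omega)$. It is at most the mutual information of $R$ with the whole apparatus, which is $2\ln k-\ell_n$.

Thus *passive retrieval becomes perfect if and only if the entropy produced per collision tends to zero.*

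The state of $\mathcal HE$ after $n$ probes is supported on vectors $S_{i_nj_n}\cdots S_{i_1j_1}\psi$. Therefore

$$s_n\le\ln\dim{\rm span}\{S_{i_nj_n}\cdots S_{i_1j_1}\}.\tag{5.4}$$

As an example, label the groundstates by two integers and start at the origin. Take

$$S=\sum_{j}|j\rangle\langle j|\otimes U_j,\tag{5.5}$$

with $k=2$ and with magnetic translations obeying $U_1U_2=e^{i\theta}U_2U_1$. The initial state is tracial. If $e^{i\theta}$ is not a root of unity, taking determinants shows that there is no finite sector, so $\Sigma=\infty$. Yet the span in (5.4) has dimension $n+1$, and so $1-\bar F_n\le\ln(n+2)/(n+1)$.

### 5.2. Known whiskers

Let the hole have $d=e^{S_{BH}}$ groundstates and be maximally mixed. The span in (5.4) has dimension at most $d^2$. Hence *for every $S$-matrix,*

$$1-F_n\le1-\bar F_n\le\frac{2S_{BH}}{n+1}.\tag{5.6}$$

No scrambling, spectral gap or access to earlier radiation is needed.

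No experiment can do essentially better for all $S$. Modify (4.8) so that the counter runs modulo $N=n+1$, with a separate cell at each of $m\le N$ counter values. Take $k=2$, so that $d=2^mN$. With probability $m/N$ the message is deposited in a cell. That cell cannot be reached again within $n$ collisions, and the fidelity is then $1/4$. Therefore

$$1-F_n\ge\frac{3m}{4N}\ge\frac{S_{BH}-\ln(n+1)}{n+1}.\tag{5.7}$$

This is within a factor of about two of (5.6) when $\ln n\ll S_{BH}\ll n$.

Special initial states can take much longer. The error is linear in the initial state, and every state is at most $d$ times the maximally mixed one. The same decoder therefore has error at most $2d\ln d/(n+1)$ on every initial state. The factor $d$ is necessary. With one cell and the counter started at that cell, $F_n=1/4$ for all $n<d/2$.

### 5.3. Unknown whiskers

The decoder in (5.6) depends on $S$, so the whiskers must already have been measured. Suppose now that only $k$ and $d$ are known. We shall show that *one passive experiment and one decoder achieve, for every $S\in U(kd)$ with the hole maximally mixed, a fidelity $F$ with*

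$$1-F\le\frac{2+\ln(1+t)}t,\qquad t=\frac{n+1}{k^2d^2}.\tag{5.8}$$

Let $\mu$ be any probability measure on $U(kd)$, and regard $S$ itself as a conserved whisker. That is, take $\mathcal H=L^2(\mu)\otimes\mathbb C^d$, with the constant function on the first factor and the maximally mixed state on the second. This state is tracial. The fidelity of a decoder for the enlarged hole is its $\mu$-average fidelity.

A product of $n$ operators $S_{ij}$ is a $d\times d$ matrix. Its entries are homogeneous polynomials of degree $n$ in the $q=k^2d^2$ entries of $S$. By (5.4),

$$s_n\le2\ln d+\ln\binom{n+q}q\le q\big[2+\ln(1+n/q)\big].$$

By (5.2) and (5.3), each $\mu$ admits a decoder which meets (5.8) on average. The decoding channels form a compact convex set, and the average fidelity is continuous and affine in both the decoder and $\mu$. The minimax theorem gives one decoder which meets (5.8) for every $S$.

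*For passive experiments with fixed large $k$, the order $d^2$ is optimal.* We use the following result of Pisier [19, Theorem 1.3]. There is a constant $\kappa>0$ such that, for all large $k$ and all $d$, there exist $L\ge e^{\kappa kd^2}$ tuples $(U_1^a,\dots,U_k^a)$ of $d\times d$ unitaries for which

$$T_{ab}=\frac1k\sum_jU_j^a\otimes\overline{U_j^b}$$

has norm at most $1/2$ whenever $a\ne b$.

Let $\mu$ be uniform on the corresponding $S$-matrices (5.5). Given $a$, the state of the apparatus has matrix elements $\omega^a_{ww'}=k^{-n}d^{-1}{\rm tr}\,U_{w'}^{a\dagger}U_w^a$. Here $w,w'$ are words of length $n$, and $U_w$ is the product along $w$. For $a\ne b$,

$${\rm tr}\,\omega^a\omega^b=d^{-2}\,{\rm tr}\,(T_{ab}^n)^\dagger T_{ab}^n\le4^{-n}.$$

Entropy is at least minus the logarithm of purity, so $s_n\ge-\ln(1/L+4^{-n})$. At $n_1=\lfloor\log_4L\rfloor$ this gives $s_{n_1}\ge n_1\ln2$. Also $s_n\le n\ln k$ by (5.4). Since $\ell_n$ is nonincreasing, for $n<n_1$ we have

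$$n_1\ell_n\ge s_{n_1}-s_n\ge n_1\ln2-n\ln k .$$

Thus $\ell_n\ge\frac12\ln2$ up to $n=n_1\ln2/(2\ln k)$, which is at least of order $d^2$. By (5.3), the error stays above a positive constant depending only on $k$ throughout that range.

*Even with feedback, exponentially many collisions can be needed.* Take (5.5) with $k=2$, and let $U_1,U_2$ be independent uniformly random permutations of $d$ points. We claim that any experiment chosen independently of the permutations has average fidelity

$$F\le\frac12+\frac{9\,[4(n+1)]^4}d .\tag{5.9}$$

The derivation uses the counting formula and the polynomial method of [20].

Put $m=n+1$ and $J=4m$. The apparatus interacts with the hole only through the port, so the same experiment can be run for every $d$. Its average fidelity has the form

$$F=\sum_{w,w'}c_{ww'}\,\Pr\big[U_w(1)=U_{w'}(1)\big],$$

where the words have length at most $m$ and the coefficients do not depend on $d$.

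Following $w$ and $w'$ from the point $1$ traces out a connected rooted graph. Let it have $v$ vertices and $e_j$ edges labelled $j$, so that $v-1\le e_1+e_2\le2m$. For $x=1/d$ and $d\ge2m$, a given graph occurs with probability

$$x^{e_1+e_2-v+1}\,\frac{\prod_{i<v}(1-ix)}{\prod_{i<e_1}(1-ix)\,\prod_{i<e_2}(1-ix)},$$

where the products run over nonnegative integers $i$. So $F$ is a rational function of $x$. With $g(x)=\prod_{i<2m}(1-ix)^2$, the product $p=gF$ is a polynomial of degree at most $J$. It lies in $[0,1]$ at every $x=1/d$ with $d\ge2m$.

At $x=0$ only trees contribute. In a tree, two directed paths with the same endpoints coincide, so $p(0)=\sum_wc_{ww}$. This is the fidelity of the experiment when $U_1,U_2$ generate a free group acting on itself, with the hole started at the identity. Such a hole keeps a permanent record of the first letter applied. The state of $R$ and the output is then separable, so $p(0)\le1/2$.

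Let $d_0=2J^2$, and let $A$ be the maximum of $|p|$ on $[0,1/d_0]$. Markov's inequality for polynomials gives $|p'|\le2J^2d_0A$ there. Every point of the interval is within $1/(2d_0^2)$ of some $1/d$ with $d\ge d_0$, so $A\le1+A/2$. Hence $A\le2$ and $|p'|\le8J^4$.

For $d\ge d_0$ we obtain

$$F\le p+(1-g)\le\frac12+\frac{8J^4}d+\frac{J^2}d,$$

which implies (5.9). For $d<d_0$, (5.9) is trivial. A fixed advantage over $1/2$ thus requires at least of order $e^{S_{BH}/4}$ collisions.

## 6. Concluding Comments

In [1], infinite superselection sectors were linked with an effective loss of quantum coherence. By (3.1), that link holds if loss means unbounded entropy in the apparatus. It fails if loss means that a quantum state cannot be retrieved. Retrieval is governed by the one-way whiskers of (4.2), which can exist only if the $S$-matrix has absolutely continuous spectrum. For a hole of finite entropy, conserved whiskers affect only the time required. Knowing them reduces the worst-case number of collisions from exponential to linear in $S_{BH}$.

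These results hold within the low-energy description of Section 2. Like [1], we have assumed that the throat theory is unitary and relaxes to degenerate groundstates. Exact degeneracy is best motivated for supersymmetric holes [4], and quantum effects can lift it otherwise [21]. We have not computed $S$ for any particular hole, and we have counted collisions, not the cost of decoding. For unknown whiskers and experiments with feedback, the optimal number of collisions lies between orders $d^{1/4}$ and $d^2$, and the exact exponent is not determined here.

## References

[1] S.B. Giddings and A. Strominger, "Dynamics of extremal black holes," hep-th/9202004.

[2] C.G. Callan, S.B. Giddings, J.A. Harvey and A. Strominger, "Evanescent black holes," Phys. Rev. D45 (1992) R1005.

[3] T. Banks, A. Dabholkar, M.R. Douglas and M. O'Loughlin, Phys. Rev. D45 (1992) 3607.

[4] H.W. Lin, J. Maldacena, L. Rozenberg and J. Shan, "Looking at supersymmetric black holes for a very long time," arXiv:2207.00408.

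[5] D.N. Page, "Information in black hole radiation," Phys. Rev. Lett. 71 (1993) 3743.

[6] P. Hayden and J. Preskill, "Black holes as mirrors," JHEP 09 (2007) 120.

[7] M.A. Rampp and P.W. Claeys, arXiv:2312.03838; M. Krumtünger and M. West, arXiv:2610.03304.

[8] E. Cochran and A. Mantri, "Black hole radiation decoding in the Haar random oracle model," arXiv:2610.07124.

[9] D. Burgarth and V. Giovannetti, "Full control by locally induced relaxation," Phys. Rev. Lett. 99 (2007) 100501.

[10] M. Navascués, "Resetting uncontrolled quantum systems," arXiv:1710.02470; D. Trillo, B. Dive and M. Navascués, arXiv:2205.01131.

[11] S. Matsuura et al., "Quantum nature import," arXiv:2612.13846.

[12] A. Belovs and D. Yolcu, "One-way ticket to Las Vegas and the quantum adversary," arXiv:2301.02003; D. Yolcu, "The adversary bound revisited," arXiv:2211.16293.

[13] V.A. Kaimanovich and A.M. Vershik, "Random walks on discrete groups: boundary and entropy," Ann. Probab. 11 (1983) 457.

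[14] R. Alicki and M. Fannes, Lett. Math. Phys. 32 (1994) 75; S. Das and J. Peterson, "Poisson boundaries of II$_1$ factors," arXiv:2009.11787.

[15] A. Uhlmann, Rep. Math. Phys. 9 (1976) 273; P.M. Alberti, Lett. Math. Phys. 7 (1983) 25; R. König, R. Renner and C. Schaffner, IEEE Trans. Inf. Theory 55 (2009) 4337.

[16] M.E. Shirokov, "Entropy characteristics of subsets of states I," Izv. Math. 70 (2006) 1265.

[17] C.R. Putnam, *Commutation Properties of Hilbert Space Operators and Related Topics* (Springer, 1967); T. Kato, Studia Math. 31 (1968) 535.

[18] B. Schumacher, "Sending entanglement through noisy quantum channels," Phys. Rev. A54 (1996) 2614.

[19] G. Pisier, "Quantum expanders and geometry of operator spaces," arXiv:1209.2059.

[20] A. Nica, Random Struct. Alg. 5 (1994) 703; C.-F. Chen, J. Garza-Vargas, J.A. Tropp and R. van Handel, "A new approach to strong convergence," arXiv:2405.16026.

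[21] L.V. Iliesiu and G.J. Turiaci, "The statistical mechanics of near-extremal black holes," arXiv:2003.02860.
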